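# Closed rays and vanishing Lyapunov exponents in optical cavities with holes and corners

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conformal mapping can make a chaotic optical billiard integrable, but only if the cavity has at most one hole. The required refractive index is singular at corners, and its contrast is imposed by the map. We overcome these restrictions by placing Eaton-type lenses at branch points, where the divergence of the lens cancels the zero of the map. We prove that every piecewise smooth cavity without cusps, with any number of holes, admits a continuous, finite and strictly positive isotropic index for which almost every ray is closed. For smooth walls, the angle of incidence is conserved and the number of bounces per period is bounded in terms of the number of holes alone. In the presence of a hole, no index with Lipschitz gradient can close the rays with bounded period. We also prove that exponential sensitivity to initial conditions can be removed from any such cavity with arbitrarily small index contrast.

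## I. INTRODUCTION

Chaos limits prediction, and ways of controlling it have been sought for decades [1]. In optical cavities, the distinction between regular and chaotic rays governs the structure of the modes and their emission [2]. Xu, Wang and Sebbah asked whether chaos can always be switched off without moving the walls [3]. Building on a correspondence between curved and inhomogeneous billiards [4], they mapped the cavity conformally onto a disk or an annulus and used the scale factor as a refractive index. With a hemisphere as the target, they obtained closed rays.

Their method has three limitations. A cavity with two or more holes is equivalent to neither a disk nor an annulus, and the hemisphere allows no hole at all. At a corner of angle $\alpha$ the index behaves as $r^{\pi/\alpha-1}$, so it vanishes or diverges, as in their Sinai and hexagonal examples. Finally, the index contrast cannot be made small at will. The first limitation looks fundamental. Two copies of a two-hole cavity glued along the walls form a surface of genus two, on which smooth geodesic flows have positive topological entropy [5] and analytic ones are never analytically integrable [6].

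Many-sheeted maps are familiar in transformation optics, where lenses on the additional sheets guide light around branch points [7,8]. The isotropic designs of Ref. [8] still have zeros of the index. Zeros and infinities can be removed by transmutation, but the medium then becomes anisotropic [9].

In this work, we treat cavities of arbitrary connectivity with a nonsingular isotropic medium. Our building block is known: it is a spherical version of the Eaton and invisible lenses [10], of the multi-focal type studied by Šarbort and Tyc [11]. The half-turn produced by an Eaton lens has also been used to analyze lens arrays [12]. What is new is the global construction, in which the lenses cancel every singularity of a many-sheeted map while acting on the rays through a finite group. A second construction, with many weak lenses, removes exponential instability at vanishing contrast. All results are analytical and concern geometrical optics.

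## II. RESULTS AND DISCUSSION

A *cavity* is a bounded planar domain $\Omega$ enclosed by $m\ge1$ disjoint Jordan curves, its walls. Each wall consists of finitely many smooth arcs meeting at vertices with interior angles $0<\alpha<2\pi$. Rays are geodesics of $n^2|dz|^2$ with specular reflection, and "almost every" refers to Liouville measure.

### A. Removing the zeros of a conformal index

A locally defined analytic function $w(z)$ pulls back the unit sphere, or Maxwell fish-eye, to the index

$$
n_0=\frac{2|w'|}{1+|w|^2}. \tag{1}
$$

Let $p$ be a point where $w=0$. Denote by $\alpha$ the opening of the cavity at $p$, which is $2\pi$ in the interior and $\pi$ on a smooth wall. Suppose that $w$ spreads this opening over an angle $\beta=k\alpha$ with $k>1$. Then $n_0$ vanishes as $|z-p|^{k-1}$.

To remove this zero, choose small radii $a_1>a_2>\cdots$, finite in number or tending to zero, and strengths $\mu_j>0$ with

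$$
\sum_j\mu_j=k-1,\qquad \sum_j\mu_j\ln(1/a_j)<\infty. \tag{2}
$$

Define an increasing function $\rho(|w|)$ and a new index by

$$
|w|=T(\rho)\prod_{a_j>\rho}T(\rho/a_j)^{\mu_j},\qquad T(x)=\frac{x}{1+\sqrt{1-x^2}},\qquad n=\rho\left|\frac{w'}{w}\right|. \tag{3}
$$

We call the region $\rho<a_1$ a *lens* and the curves $\rho=a_j$ its *rims*. Outside the lens, $\rho=2|w|/(1+|w|^2)$ and $n=n_0$. Inside, $n$ is continuous and has a finite positive limit at $p$ [see Supporting Information (S1)].

With $\varphi=\arg w$ and $d\ln T/dx=1/(x\sqrt{1-x^2})$, the line element becomes

$$
ds^2=\Bigg[\frac1{\sqrt{1-\rho^2}}+\sum_{a_j>\rho}\frac{\mu_ja_j}{\sqrt{a_j^2-\rho^2}}\Bigg]^2d\rho^2+\rho^2d\varphi^2. \tag{4}
$$

The angular momentum $L=\rho^2\,d\varphi/ds$ is conserved. A ray with $L\ne0,\pm a_j$ descends to $\rho=|L|$ and returns. The first term in the bracket describes the bare sphere. Each term with $a_j>|L|$ adds to the swept angle and to the optical length the amounts

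$$
2\int_{|L|}^{a_j}\frac{\mu_ja_jL\,d\rho}{\rho\sqrt{(a_j^2-\rho^2)(\rho^2-L^2)}}=\pi\mu_j\operatorname{sgn}L,
\qquad
2\int_{|L|}^{a_j}\frac{\mu_ja_j\rho\,d\rho}{\sqrt{(a_j^2-\rho^2)(\rho^2-L^2)}}=\pi\mu_ja_j .
$$

The ray therefore leaves as it would on the sphere, except for a rotation about the lens center and a delay,

$$
\Delta\varphi=\pi\operatorname{sgn}L\sum_{a_j>|L|}\mu_j,\qquad \Delta s=\pi\sum_{a_j>|L|}\mu_ja_j. \tag{5}
$$

Both are piecewise constant in $L$. If $p$ lies on a wall, the two sides of the sector will be meridians $\varphi=\text{const}$, and Eq. (5) holds after unfolding the reflections.

For a single rim and integer $k$, the rotation is $\pm(k-1)\pi$. Seen on the sphere, **a lens with odd $k$ is invisible, and a lens with even $k$ performs a half-turn.**

We call a ray *regular* if it never meets a vertex or a lens center and is never tangent to a rim or a wall.

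### B. Closed orbits in cavities with holes and corners

**Result 1.** *Every cavity admits an index $n$, continuous and strictly positive on $\overline\Omega$ and locally Lipschitz away from the vertices, with the following properties.*

1. *Almost every ray is regular, and every regular ray is closed. The regular rays have two independent constants of motion.*
2. *If all vertex angles are rational multiples of $\pi$, the number of bounces per period is uniformly bounded.*
3. *If there are no vertices, each regular ray has the same angle of incidence at every bounce. For $m\ge2$, it closes after at most $2m\,3^{2m-3}$ bounces.*

Half-turns about unrelated points of the sphere generally generate an infinite group, so an arbitrary many-sheeted map will not do. We first construct a suitable map, then insert the lenses and follow the rays.

**Covering a half-plane.** Map $\Omega$ conformally onto a domain bounded by circles. We use the Bieberbach–Grunsky theorem [13]: given one point on each of the $m$ circles, there is an $m$-to-one analytic map onto the upper half-plane $\mathbb H$ that extends meromorphically across the circles, is real on them, and has simple poles exactly at the chosen points.

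A finite sum of such maps is again a branched covering of $\mathbb H$. It has local degree one on the circles, because it sends their inner side into $\mathbb H$. We thus obtain a covering $h:\Omega\to\mathbb H$ that takes the value $\infty$ at every vertex. If $h$ has degree $d$, the Riemann–Hurwitz formula gives $d+m-2$ critical points, counted with multiplicity. Without vertices we take $d=m$.

**Merging the harmful branch values.** Call a point of $\mathbb H$ an *even value* if it is attained somewhere with even local degree. Suppose that $y_1\ne y_2$ are even values.

The hyperbolic distance between $r$ and $re^{2\pi i/3}$ in the unit disk takes every positive value as $r$ ranges over $(0,1)$. Hence some Möbius map $M$ from $\mathbb H$ onto the disk sends $y_1,y_2$ to such a pair. Set

$$
B(y)=\widetilde M^{-1}\big(M(y)^3\big), \tag{6}
$$

where the Möbius map $\widetilde M$ from $\mathbb H$ onto the disk is chosen so that $B(\infty)=\infty$. Then $B(y_1)=B(y_2)$. The only critical point of $B$ in $\overline{\mathbb H}$ is interior and has local degree three.

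Local degrees multiply under composition, so the even values of $B\circ h$ are exactly the images of those of $h$. Their number has decreased. We repeat this step until at most one remains, and move it to $i$ by a real affine map. Call the resulting covering $H$. Reducing critical values by composition is an idea of Belyi [14], and coverings with odd ramification are studied for closed surfaces in Ref. [15].

Finally, put $F=H^q$, with $q=1$ if all vertex angles are at most $\pi$ and $q=3$ otherwise. Regard $F$ as a stereographic coordinate on the unit sphere, with the real line as equator. Let $\mathbf e_3$ be the axis through $F=\pm i$ and $\mathbf e_1$ the axis through $F=0,\infty$. By construction:

- All walls are mapped into the equator.
- Every interior branch point has odd degree or lies over the axis $\mathbf e_3$.
- At wall points where $H=0$ or $\infty$, which include all vertices, $\beta=q\pi\ge\alpha$. These points lie over the axis $\mathbf e_1$.
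- At all other wall points, $\beta=\alpha=\pi$.

**Inserting the lenses.** Start from Eq. (1) with $w=F$. At each of the finitely many points $p$ with $k=\beta/\alpha>1$, rotate the sphere to bring $F(p)$ to $w=0$ and insert the lens (3). Take the lenses small enough to be disjoint, with the interior ones away from the walls.

For rational $k$, use one rim with $\mu_1=k-1$. An irrational $k$ can occur only at a vertex. There, write $k-1$ as a sum of positive *rational* numbers $\mu_j=O(2^{-j})$ and take $a_j=2^{1-j}a_1$, so that Eq. (2) holds. The resulting index has the stated regularity by (S1).

**Following the rays.** Outside the lenses, a ray projects onto an oriented great circle with unit normal $\boldsymbol\ell=\mathbf x\times\dot{\mathbf x}$. Reflection at a wall is reflection in the equator and acts as

$$
D:(\ell_1,\ell_2,\ell_3)\mapsto(-\ell_1,-\ell_2,\ell_3). \tag{7}
$$

An odd interior lens leaves $\boldsymbol\ell$ unchanged. An even one performs a half-turn about $\mathbf e_3$, which is again $D$. A lens on a wall rotates $\boldsymbol\ell$ about $\mathbf e_1$ by the angle (5). Folding its sector back may add a factor $D$, since $\beta$ is a multiple of $\pi$. Consequently

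$$
I=|\ell_1| \tag{8}
$$

is conserved.

In every wall lens, $|L|=I$. A regular ray entering such a lens has $I>0$ and so crosses only finitely many rims. Its rotation angle is then a rational multiple of $\pi$, fixed up to sign by $I$ and the lens. These finitely many rotations about $\mathbf e_1$ generate, together with $D$, a **finite dihedral group** $\Gamma_I$. The vector $\boldsymbol\ell$ stays in one orbit of $\Gamma_I$. If the rotations about $\mathbf e_1$ form a group of order $N$, then $\operatorname{Re}(\ell_3+i\ell_2)^N$ is a second constant of motion.

A ray that is not regular must reach $\boldsymbol\ell=\pm\mathbf e_3$, or $\boldsymbol\ell\cdot\mathbf e_p\in\{0,\pm a_j\}$, where $\mathbf e_p$ is the image of a lens center or a vertex. Only countably many group elements occur as $I$ varies. The initial normals of such rays therefore lie in a countable union of circles, which has measure zero.

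For a regular ray, record its state whenever it crosses an outermost rim, or its projection reaches the equator outside the lenses. This happens infinitely often, because the ray leaves every lens it enters and reaches the equator within any free flight of length $\pi$. Each of its finitely many great circles meets the equator and each projected rim in at most two points, and $F$ is finite-to-one. Only finitely many states can be recorded, so one of them recurs. The motion is deterministic and reversible, and the ray is therefore closed. This proves part 1.

For rational vertex angles, one finite group serves for all rays. The number of recorded states and the number of reflections per lens passage are then uniformly bounded, which proves part 2.

Without vertices there are no wall lenses, and the group is $\{1,D\}$. It preserves $\ell_3$, which at a wall is the sine of the angle of incidence. The two great circles of a ray have two ascending crossings of the equator in total, each with $\deg H$ preimages. A period thus contains at most $2\deg H$ bounces. For $m\ge2$, at most $2m-3$ merging steps are needed, so $\deg H\le m\,3^{2m-3}$. This proves part 3. ∎

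Part 2 covers the Sinai billiard and the hexagon of Ref. [3], as well as the stadium, with no zero or infinity of the index. For smooth walls, part 3 says that every regular ray stays on one horizontal line of the Poincaré section, whatever the number of holes.

**An example with two holes.** Let

$$
F(z)=c\,\frac{z^3-3z}{3z^2-1},\qquad \Omega=\{|F|<1\},\qquad c=\tan\frac\pi8,
$$

with $|F|=1$ now taken as the equator. Since $F'=3c(z^2+1)^2/(3z^2-1)^2$, the only branch points are $z=\pm i$. Both have degree three, and $F(\pm i)=\pm ic$. The region $|F|\ge1$ contains no branch point and splits into three disks. Thus $\Omega$ has an outer wall and two holes, around $z=\pm1/\sqrt3$.

Outside the lenses,

$$
n=\frac{6c\,|z^2+1|^2}{|3z^2-1|^2+c^2|z^3-3z|^2}. \tag{9}
$$

Around $z=\pm i$, use Eq. (3) with $w=(F\mp ic)/(1\mp icF)$, $\mu_1=2$ and any $a_1<1/\sqrt2$. The zeros of Eq. (9) are replaced by the value $3\,(a_1^2/\sqrt2)^{1/3}$. Both lenses are invisible, and every regular ray closes after at most six bounces.

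We add two remarks. The first concerns smoothness. Like the Luneburg lens, our index is continuous but has a kink at each rim. This is why the obstructions of Refs. [5,6] do not apply, and the loss of smoothness cannot be avoided:

*If a cavity with smooth walls has a hole and $n>0$ has a Lipschitz gradient, then for every $N$ there is a nonempty open set of rays none of which closes within $N$ bounces.*

The proof is given in Supporting Information (S2).

The second remark concerns other targets. For smooth walls, conservation of $\ell_3$ uses only rotational symmetry about $\mathbf e_3$ outside the lenses. In a band of latitudes free of lenses, the sphere may therefore be replaced by any surface of revolution. The rays need no longer close, but the angle of incidence remains conserved. A surface with a neck carries the photon sphere of Ref. [3] over to any number of holes.

### C. Suppressing chaos at vanishing index contrast

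The contrast in Result 1 is finite but may be large. If one asks only for the absence of exponential instability, it can be as small as desired.

**Result 2.** *Let $n_*$ be any continuous positive index on the closure of a cavity, for instance $n_*=1$, and let $\eta>0$. There is a continuous, piecewise smooth index with $|n-n_*|<\eta$ everywhere, for which almost every ray is regular and every regular ray has zero Lyapunov exponent.*

*Moreover, apart from a fraction $O(\delta S)$ of the initial states outside the lenses, an initial error $\delta$ is not amplified over an optical length $S\ge1$. Errors are compared outside the lenses, and the implied constant depends on $n$.*

The prediction horizon is thus at least of order $1/\delta$, whereas in a chaotic billiard it is of order $\ln(1/\delta)$.

We seek an index $e^u$ for which the cavity has constant curvature $K>0$ and geodesic walls, apart from cone points $p_j$ on a fine grid:

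$$
\nabla^2u+Ke^{2u}=2\pi\sum_j\gamma_j\delta_{p_j},\qquad \partial_\nu u=-\kappa . \tag{10}
$$

Here $\nu$ is the outward normal and $\kappa$ is the curvature of the wall. On a grid of spacing $\varepsilon$, positive strengths $\gamma_j=O(\varepsilon^2)$ suffice. Each cone point then receives a single-rim lens with $k=1+\gamma_j$, inside which the index varies by a factor tending to one. Supporting Information (S3) solves Eq. (10) and proves the bound $|n-n_*|<\eta$.

The stability follows from Eq. (5). Free flight on a sphere, reflection in a geodesic wall and passage through a lens all preserve the phase-space distance between neighboring rays, as shown in Supporting Information (S4). The motion is a piecewise isometry, as in a spherical polygon [16], although the walls have arbitrary shape.

Result 2 does not assert integrability, and neighboring rays can still be separated at a rim. The medium also has structure on the scale $\varepsilon$, so the ray description requires a shorter wavelength.

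## III. CONCLUSION

We have shown that neither holes nor corners prevent a nonsingular isotropic medium from ordering the rays of a cavity. A many-sheeted fish-eye with lenses at its branch points closes almost every ray, for any connectivity and any nonzero corner angles below $2\pi$. With a hole and smooth walls, uniformly bounded periods are possible for a Lipschitz index and impossible for an index with Lipschitz gradient. If vanishing Lyapunov exponents are sufficient, an arbitrarily weak modulation of the index achieves them.

It remains open whether closed rays and arbitrarily small contrast can be obtained together. The wave spectra of these cavities, including diffraction at the rims, also remain to be studied.

## SUPPORTING INFORMATION

### S1. Regularity of the index

Equation (4) gives $0\le d\rho/d\ln|w|\le\rho$. Hence $n$ is locally Lipschitz away from the lens center, including across the rims.

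Near the center, put $\xi=w^{1/k}$, so that $n=k|\xi'|\rho/|\xi|$. By Eqs. (2) and (3),

$$
k\ln\frac{|\xi|}{\rho}=\ln\frac{T(\rho)}{\rho}+\sum_j\mu_j\ln\frac{T(\min\{\rho/a_j,1\})}{\rho}. \tag{S1}
$$

Since $1/2\le T(x)/x\le1$, the $j$th logarithm is bounded in modulus by $\ln(2/a_j)$. It tends to $-\ln(2a_j)$ as $\rho\to0$. Dominated convergence gives

$$
n(p)=k\,|\xi'(p)|\Big[2\prod_j(2a_j)^{\mu_j}\Big]^{1/k}. \tag{S2}
$$

At an interior point or a smooth wall point, $\xi$ is a smooth conformal coordinate and $\xi'(p)\ne0$. We use a single rim there. Equation (S1) then shows that $\rho/|\xi|$ is analytic in $|\xi|^2$, so $n$ is smooth at $p$.

At a vertex we use Warschawski's theorem (Theorem 3.9 of Ref. [17]). If $\psi$ conformally straightens a corner of angle $\alpha$ with smooth sides, then

$$
\frac{|\psi(z)-\psi(p)|}{|z-p|^{\pi/\alpha}}\qquad\text{and}\qquad\frac{|\psi'(z)|}{|z-p|^{\pi/\alpha-1}}
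$$

have finite positive limits. In Sec. II B, $w$ is an analytic function of $\psi$ with a zero of order $q$, and $k=q\pi/\alpha$. Thus $|\xi|/|z-p|$ and $|z-p|\,|w'/w|$ have finite positive limits, and so does $|\xi'|=|\xi|\,|w'/w|/k$. This also covers vertices with $k=1$, which need no lens.

### S2. The obstruction for smoother indices

Let $d_0$ be the least optical length of a path joining two different walls. A minimizing path touches no wall in between, since otherwise part of it would be shorter. It is therefore a ray perpendicular to both walls, and gives a two-bounce orbit.

Fix $N$ and put $M=2\,N!$. Choose a small connected neighborhood $U$ of this orbit in the Poincaré section, such that all rays in $U$ alternate between the same two walls for $M$ bounces. Because $\nabla n$ is Lipschitz, these rays depend on their initial data in a Lipschitz manner.

Suppose that rays closing within $N$ bounces were dense in $U$. By continuity, every ray in $U$ would close after $M$ bounces. A closed ray makes the length stationary among closed paths with $M$ vertices on the walls. Two rays at distance $\delta$ in $U$ would then differ in length by $O(\delta^2)$, so the length would be constant on $U$ and equal to $Md_0$.

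Each of the $M$ legs has length at least $d_0$. Every leg would therefore be minimizing, hence perpendicular to the walls. This is impossible, since $U$ contains oblique rays. ∎

### S3. Construction of the weak landscape

We use two facts about Neumann problems on Lipschitz domains [18]. Weak solutions with source in $L^2$ and bounded boundary data are Hölder continuous up to the boundary, with a corresponding estimate. The Neumann Laplacian also generates a strongly continuous semigroup on $C(\overline\Omega)$. In particular, $R_\lambda=(\lambda-\nabla^2)^{-1}$ satisfies $\lambda R_\lambda\phi\to\phi$ uniformly as $\lambda\to\infty$, for every continuous $\phi$.

**Making the walls geodesic.** Solve

$$
(\lambda-\nabla^2)u_0=\lambda\ln n_*,\qquad \partial_\nu u_0=-\kappa .
$$

Let $V_\lambda$ solve $(\lambda-\nabla^2)V_\lambda=0$ with $\partial_\nu V_\lambda=1$. The maximum principle gives

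$$
|u_0-\lambda R_\lambda\ln n_*|\le\|\kappa\|_\infty V_\lambda .
$$

Moreover, $V_\lambda=V_1-(\lambda-1)R_\lambda V_1\to0$ uniformly. We fix $\lambda$ so large that $|e^{u_0}-n_*|<\eta/2$.

The function $\nabla^2u_0=\lambda(u_0-\ln n_*)$ is continuous. Fix $K>0$ so large that

$$
f=\nabla^2u_0+Ke^{2u_0}>0 .
$$

By discreteness of the spectrum, we may also require $\nabla^2+2Ke^{2u_0}$ to be invertible under homogeneous Neumann conditions. Its inverse $G:L^2\to C(\overline\Omega)$ is compact, by the Hölder estimate.

**Solving Eq. (10).** Let $p_j$ be the centers of the closed grid squares of side $\varepsilon$ contained in $\Omega$, and put $\gamma_j=\varepsilon^2f(p_j)/2\pi$. Choose a function $g\le0$ that is smooth away from the origin, equals $\ln|z|$ for $|z|\le1/4$, and vanishes for $|z|\ge1/2$. Then $\nabla^2g=2\pi(\delta_0-b)$, with $b$ smooth and of unit integral. Define

$$
s_\varepsilon=\sum_j\gamma_j\,g\Big(\frac{z-p_j}{\varepsilon}\Big),\qquad
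f_\varepsilon=\sum_jf(p_j)\,b\Big(\frac{z-p_j}{\varepsilon}\Big).
$$

We have $s_\varepsilon\le0$ and $\|s_\varepsilon\|_2=O(\varepsilon^2)$, while $f_\varepsilon\to f$ weakly in $L^2$. With $u=u_0+s_\varepsilon+v$, Eq. (10) becomes

$$
v=G\Big[f_\varepsilon-f-Ke^{2u_0}\big(e^{2s_\varepsilon+2v}-1-2v\big)\Big]. \tag{S3}
$$

At $v=0$ the right side tends uniformly to zero, because $G$ is compact. On the ball $\|v\|_\infty\le r$, its Lipschitz constant is $O(r+\varepsilon^2)$. For small $r$ and $\varepsilon$, the contraction principle gives a solution, and $\|v\|_\infty\to0$ as $\varepsilon\to0$.

By elliptic regularity, $u$ is smooth away from the $p_j$ and the vertices. The metric $e^{2u}|dz|^2$ has curvature $K$, and its walls have geodesic curvature $e^{-u}(\kappa+\partial_\nu u)=0$.

**Estimating the lenses.** Near a puncture, a finite-area metric of curvature one has the form (1), with $w=\xi^k$ for some $k>0$ and a local analytic coordinate $\xi$ [19]. Near $p_j$ this gives

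$$
\sqrt K\,e^u=\frac{2|w'|}{1+|w|^2},\qquad k=1+\gamma_j .
$$

Continue $w$ analytically over $0<|z-p_j|<\varepsilon/4$. Optical distances from $p_j$ are $O(\varepsilon)$ there, so $|w|=O(\varepsilon)$.

Write $w'=(z-p_j)^{\gamma_j}A(z)$, with $A$ analytic and nonzero. On this disk, $e^u=e^{u_0+v}(|z-p_j|/\varepsilon)^{\gamma_j}$. Hence $|A|$ is constant up to a factor $1+o(1)$, uniformly in $j$.

Interior estimates for $\ln A$ give $A=A(p_j)[1+o(1)]$ on the disk of radius $\varepsilon/8$. Integration gives $\xi=C_j(z-p_j)[1+o(1)]$ there, with a constant $C_j\neq0$. Cauchy's estimate then gives $\xi'=C_j[1+o(1)]$ on the disk of radius $\varepsilon/16$.

Thus $\xi$ is one-to-one on this last disk, and we can insert a single-rim lens whose rim lies in $\varepsilon/64<|z-p_j|<\varepsilon/32$. Its index is Eq. (3) divided by $\sqrt K$.

On and outside the rims, $|s_\varepsilon|=O(\varepsilon^2)$. Inside a lens, Eq. (S1) shows that $\rho/|\xi|$ varies by a factor of at most $2^{\gamma_j}[1+O(\varepsilon^2)]$, while $|\xi'|$ varies by a factor $1+o(1)$. Therefore $n\to e^{u_0}$ uniformly, and $|n-n_*|<\eta$ for small $\varepsilon$.

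### S4. Stability of the rays

Fix the landscape of (S3) and rescale lengths so that $K=1$. Glue two copies of the cavity along their geodesic walls, which unfolds all reflections. The resulting closed surface is locally the unit sphere outside the lenses and the vertices. By Ref. [19], each vertex is a standard spherical cone point.

Develop two neighboring rays together onto the sphere, and represent each state by its frame $(\mathbf x,\dot{\mathbf x},\boldsymbol\ell)\in SO(3)$. Free flight multiplies both frames on the right by the same rotation. By Eq. (5), a lens multiplies both on the left by the same rotation and delays both equally, provided their values of $L$ lie in the same interval determined by $0,\pm a_1$.

The bi-invariant distance on $SO(3)$ is unchanged by these operations. Over any finite stretch of a regular ray, the proviso holds for all sufficiently close rays. Infinitesimal deviations thus have constant norm outside the lenses, and the Lyapunov exponent is zero.

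For a finite separation $\delta$, the two values of $L$ differ by $O(\delta)$. The argument can fail only when the reference ray passes a lens with $L$ within $O(\delta)$ of $0$ or $\pm a_1$, or passes a vertex with $|L|=O(\delta)$.

Surround the finitely many lenses and vertices by small disjoint circles. The Liouville flux through each circle is $dL\,d\varphi$, so the total flux of these passages is $O(\delta)$. The time spent inside a circle is bounded. Since the flow preserves Liouville measure, the states that encounter such a passage within length $S\ge1$ have measure $O(\delta S)$.

Letting $\delta\to0$ for each $S$ shows that rays meeting a vertex or a center, or tangent to a rim, have measure zero. Rays tangent to a geodesic wall run along it and also have measure zero. This completes the proof of Result 2. ∎
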